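\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\hGa}{\widehat{\mathbb{G}}_{\mathrm{a}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
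\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uN}{\underline{N}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Qco}{\mathsf{QCoh}_{\mathrm{co}}}
\newcommand{\ShvCat}{\mathsf{ShvCat}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Dm}{\mathsf{D}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\bCH}{\mathbf{CH}_0}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Fourier transform in arbitrary length]{Fourier transform for complexes of group ind-schemes and geometric class field theory in higher dimension}
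\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Laumon's Fourier transform to complexes of commutative group ind-schemes of arbitrary length, over any base ring. We also prove a categorical form of unramified geometric class field theory for smooth projective complex varieties of any dimension, in which the Picard stack of a curve is replaced by the stack of zero-cycles modulo rational equivalence.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Fourier transform in arbitrary length}

In \cite{MR}, Mirkovi\'c and Riche established linear Koszul duality for complexes of vector bundles of any length, and asked for its analogue for complexes of commutative group ind-schemes. In length $2$ this analogue is Laumon's transform \cite{La}, which underlies geometric class field theory for curves. They predicted that longer complexes would govern class field theory in higher dimension. In this paper we construct the transform, and we prove the unramified categorical form of this class field theory.

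A complex $M$ of commutative groups defines a derived stack $|M|$. For instance $|G[n]|$ is the iterated classifying stack $B^nG$, and $|G[-n]|$ is the iterated derived loop space $\Omega^nG$. We consider the finite successive extensions $M$ of shifts of abelian schemes, finite flat group schemes, lattices, tori, formal Lie groups, and Cartier duals of formal Lie groups. (In characteristic $0$ the latter are the vector groups.) If $N$ is a complex assembled from the dual pieces, compatibly with a pairing $M\otimes N\to\Gm[1]$, we call $(M,N)$ a \emph{Cartier pair}. Over an algebraically closed field of characteristic $0$, every bounded complex of the algebraic and formal groups considered by Laumon belongs to such a pair (Proposition~\ref{prop:examples}).

Our first main result (Theorem~\ref{thm:fourier}) is a canonical equivalence
\[
\QCoh(|M|)\ \cong\ \QCoh(|N|)
\]
for every Cartier pair over every commutative ring. It turns convolution into tensor product, is compatible with morphisms and base change, and extends to torsors and gerbes.

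A naive d\'evissage does not work: the functor $M\mapsto|M|$ does not preserve quotients, and $\QCoh$ does not turn fibre products of higher stacks into tensor products. We instead write the transform as a composite of two partial transforms twisted by a gerbe. Between them a colimit of categories has to be exchanged with a limit. We prove that this exchange is legitimate for a classifying stack $BH$ by using the Fourier equivalence for $H$.

\subsection{Geometric class field theory}

Let $X$ be a connected smooth projective complex variety, and let $\Loc$ be the derived stack of line bundles with flat connection on $X$. When $X$ is a curve, the theorem of Laumon and Rothstein \cite{La,Rot} identifies $\QCoh(\Loc)$ with the category of $\cD$-modules on the Picard stack. In general $\Loc=|N|$ for a Cartier pair whose length grows with $\dim X$. We replace the Picard stack by the stack $\bCH(X)$ of zero-cycles modulo rational equivalence, defined by the Suslin complex of $X$.

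Our second main result (Theorem~\ref{thm:cft}) is that the natural Hecke-equivariant functor
\[
\LL:\QCoh(\Loc)\to\Dm(\bCH(X))
\]
is an equivalence onto the category of $\cD$-modules which are lisse along the fibres of the Albanese map. Moreover, every holonomic $\cD$-module on $\bCH(X)$ has this property. Finally, $\LL$ is an equivalence onto the category of \emph{all} $\cD$-modules if and only if the Albanese kernel in $\CH_0(X)$ vanishes. Thus, for surfaces with $p_g=0$, the literal generalization of the theorem for curves is equivalent to Bloch's conjecture.

We do not treat ramification. Nor do we allow $\Ga$ as a building block in characteristic $p$, where its Cartier dual is not a formal Lie group.

\subsection{Relation to earlier work}

Fourier equivalences for complexes of length at most $2$ were obtained by Mukai \cite{Mu}, Laumon \cite{La}, Rothstein \cite{Rot}, Arinkin \cite{Ar}, Polishchuk \cite{Po} and Chen--Zhu \cite{CZ}, and recently by Arinkin--Mundinger \cite{AM} and Dhillon--Nasserden \cite{DN}. The exchange of torsors with gerbes is taken from \cite{Ar}; see also \cite{RC}, where Cartier duals are computed by descent and d\'evissage. Sheaves on some iterated classifying stacks in characteristic $0$ are computed in \cite{Ga1}. Our norm functors follow Hopkins--Lurie \cite{HL}, and a Fourier transform for $\pi$-finite spectra is developed in \cite{BCSY}. Scholze and Stefanich have announced a general Cartier duality for their ``Gestalten'' (see the introduction of \cite{RC}). We work with ordinary derived stacks and do not use their theory.

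For curves, the full faithfulness of $\LL$ is a variant of a theorem of Gaitsgory and Lurie \cite[Proposition~4.3.4]{Ga2}, and our proof follows their idea of computing the kernel of the counit. The view of geometric class field theory as a duality between homology and cohomology with values in group stacks is due to Mirkovi\'c; see \cite{CH}, which treats curves.

\subsection{Notation}

Categories are $\infty$-categories, functors are derived, and gradings are cohomological. We fix a commutative ring $R$ and put $\pt=\Spec R$. In Sections~\ref{sec:pairs} and~\ref{sec:fourier}, an \emph{affine scheme} is the spectrum of an animated $R$-algebra, of size less than a fixed large cardinal. A \emph{stack} is an fppf sheaf of spaces on affine schemes.

A \emph{complex} $M$ is an fppf sheaf with values in the derived category of $\Z$, and $|M|$ is the stack $\Omega^\infty M$. Exact triangles give fibre sequences of stacks. If $M$ is connective then $|M[1]|=B|M|$. A \emph{gerbe} on $X$ is a morphism $X\to|\Gm[2]|$.

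An ordinary bounded complex of abelian fppf sheaves on flat $R$-schemes gives a complex in this sense, by left Kan extension and sheafification. This operation is exact and monoidal. It sends a group $H$ which is a filtered colimit of flat schemes to a connective complex with $|H|=H$. We omit it from the notation.

\section{Cartier pairs and integral transforms}\label{sec:pairs}

\subsection{Cartier pairs}

A commutative group $\Gamma$ over $R$ is called \emph{elementary ind-finite} if it is one of the following: a finite locally free group scheme; a lattice (\'etale locally $\Z^r$); a formal Lie group (locally the completion of $\A^r$ at $0$, with any commutative group law). Locally $\Gamma$ is a union of finite locally free subschemes $\Gamma_n$. Its Cartier dual $\Gamma^D$ is the flat affine group scheme with $\cO(\Gamma^D)=\colim\cO(\Gamma_n)^\vee$.

A \emph{pair} consists of complexes $M,N$ and a morphism $b:M\otimes N\to\Gm[1]$. It has a transpose $(N,M)$ and shifts $(M[n],N[-n])$. Replacing $b$ by $-b$ gives an isomorphic pair, so the signs in these operations are irrelevant.

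Suppose given exact triangles
\begin{equation}\label{eq:triangles}
M'\to M\to M'',\qquad N''\to N\to N'
\end{equation}
and a null-homotopy of $b$ on $M'\otimes N''$. Then $b$ induces pairs $(M',N')$ and $(M'',N'')$, and we say that $(M,N)$ is an \emph{extension} of them.

\begin{defin}
The \emph{elementary pairs} are the pairs $(\Gamma,\Gamma^D[1])$ with $\Gamma$ elementary ind-finite, and the pairs $(A,A^\vee)$ formed by an abelian scheme and its dual, with the Poincar\'e biextension. The \emph{Cartier pairs} form the smallest class which contains the elementary pairs and is stable under transposition, shifts and extensions.
\end{defin}

We include $N$ in the data because the internal $\Hom$ into $\Gm[1]$ has unwanted cohomology, already for $M=\Ga$ in characteristic $0$ (see \cite{AM}).

\subsection{Existence of dual complexes}

\begin{prop}\label{prop:examples}
In each of the following cases $M$ belongs to a Cartier pair.
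\begin{enumerate}
\item $M$ is a bounded complex of finite direct sums of elementary ind-finite groups, or the termwise Cartier dual of such a complex.
\item $M$ is the total complex of a bounded complex of Deligne $1$-motives over $R$, or of Laumon $1$-motives over a field of characteristic $0$.
\item $R$ is an algebraically closed field of characteristic $0$, and $M$ is a bounded complex whose terms are extensions of groups $\Lambda\times\hGa^r$, with $\Lambda$ finitely generated, by connected commutative algebraic groups.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Use the termwise pairing and the stupid filtrations.

(ii) A $1$-motive $\sM=[\Gamma\to G]$, with $G$ in degree $0$, is paired with its dual $\sM^\vee=[\Gamma'\to G']$ by the Poincar\'e biextension, functorially in $\sM$ (\cite[\S10.2]{De}, \cite{La}). By construction, the weight filtration makes this pair a successive extension of $(\Gamma'^D,\Gamma'[1])$, $(A,A^\vee)$ and $(\Gamma[1],\Gamma^D)$, where $A$ is the abelian quotient of $G$. For two $1$-motives we have $\Ext^q(\sM_1\otimes\sM_2,\Gm[1])=0$ for $q<0$, because the smooth connected groups $G_1$ and $G_2$ admit no nontrivial bicharacter.

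Let $M$ and $N$ be the total complexes of $\sM^\bullet$ and of its termwise dual. Then $M\otimes N$ has a finite increasing filtration with graded pieces $W_r[r]$, where $W_r=\bigoplus_i\sM^i\otimes(\sM^{i+r})^\vee$. Let $W$ be its quotient by the part with $r<0$. The spectral sequence of this filtration and the above vanishing give
\[
\Hom(W,\Gm[1])=\ker\bigl(\Hom(W_0,\Gm[1])\to\Hom(W_1,\Gm[1])\bigr).
\]
By functoriality, the Poincar\'e biextensions with the usual signs define an element of this kernel. This gives $b$, together with null-homotopies on $\sM^{\ge i}\otimes(\sM^{<i})^\vee$. By the same formula, the induced pairings on the stupid truncations are those given by this construction. We conclude by induction on the length.

(iii) The connected algebraic groups form a subcomplex $G^\bullet$, with quotient $\Lambda^\bullet\oplus\widehat V^\bullet$. After pulling back along a bounded resolution of $\Lambda^\bullet$ by lattices, we may assume each $\Lambda^i$ free. The extension then splits in each degree, by lifting bases of $\Lambda^i$ and of the Lie algebra $V^i$. So $M$ is the cone of a morphism from a complex of formal groups to $G^\bullet$, and (ii) applies.
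\end{proof}

\begin{remark}
Let $\mathcal X$ be a bounded complex of finite projective $R$-modules. Case (i) applies to $M=\mathcal X^\vee\otimes_R\hGa$, in any characteristic. If $R\supset\mathbb Q$ and $\mathcal X$ lies in non-positive degrees, then $|M|$ is the completion of $\Spec\Sym(\mathcal X)$ along the zero section, and the algebra of functions on $|N|$ is $\Sym(\mathcal X^\vee[-1])$. These are the two algebras related in \cite{MR}.
\end{remark}

\subsection{Reminder on sheaves of categories}

For $S$ affine, $\ShvCat(S)$ denotes the category of presentable $\QCoh(S)$-module categories and colimit-preserving linear functors. If $u:T\to S$ is a morphism of affine schemes, then $\QCoh(T)$ is self-dual over $\QCoh(S)$. Hence restriction of scalars is both left and right adjoint to the base change $u^*$.

For a stack $X$ one puts $\ShvCat(X)=\lim_{T\to X}\ShvCat(T)$, with $T$ affine \cite{Ga1}. This satisfies fppf descent \cite[\S3]{Ma}. Limits and colimits in $\ShvCat(X)$ are computed on each $T$. So for $f:X\to Y$ the functor $f^*$ has a left adjoint $f_\sharp$ and a right adjoint $f_*$. If $Y$ is affine, then
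\[
f_\sharp\cC=\colim_{T\to X}\cC(T),\qquad f_*\cC=\lim_{T\to X}\cC(T),
\]
where the transition functors are direct and inverse images respectively. These formulas show that both adjoints commute with arbitrary base change, and that $f_\sharp$ satisfies the projection formula. If $f$ is affine then $f_\sharp=f_*$.

For $p:X\to S$ and $q:Y\to S$, adjunction and base change give
\begin{equation}\label{eq:kernel}
\Map(p_\sharp\cA,q_*\cB)\cong\Map_{X\times_SY}(\pr_1^*\cA,\pr_2^*\cB).
\end{equation}
A functor on the left corresponds to its composite with the unit of $\cA$ and the counit of $\cB$.

\begin{defin}
A morphism $f:X\to Y$ is \emph{admissible} if $(f_T)_\sharp$ preserves limits for every base change $f_T$ to an affine scheme $T$.
\end{defin}

This condition holds for affine morphisms. It is local on $Y$, and is stable under composition and base change.

\subsection{Kernels}\label{ss:kernels}

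Let $S$ be affine. A gerbe $\alpha$ on $X$ defines an invertible sheaf of categories $\cQ^\alpha$, that of $\alpha$-twisted quasi-coherent sheaves. Put
\[
\Qco(X,\alpha)=p_\sharp\cQ^\alpha,\qquad\QCoh(X,\alpha)=p_*\cQ^\alpha,
\]
omitting $\alpha$ when it is trivial. The functor $\Qco$ preserves colimits and turns products over $S$ into tensor products. In particular, for a commutative group stack $H$ the category $\Qco(H)$ is symmetric monoidal under convolution.

A \emph{kernel} between $(X,\alpha)$ and $(Y,\beta)$ is an isomorphism $\kappa:\pr_1^*\alpha\cong\pr_2^*\beta$. By \eqref{eq:kernel} it defines, for $\cE\in\ShvCat(S)$, a functor
\[
\Phi_\kappa^\cE:p_\sharp(\cQ^\alpha\otimes p^*\cE)\to q_*(\cQ^\beta\otimes q^*\cE).
\]
We write $\Phi_\kappa$ when $\cE=\QCoh(S)$. We call $\kappa$ \emph{perfect} if all the $\Phi^\cE_\kappa$ are equivalences; this is a local condition on $S$.

The source of $\Phi^\cE_\kappa$ is $\Qco(X,\alpha)\otimes\cE$, and its target is the category of linear functors from $\Qco(Y,-\beta)$ to $\cE$. Hence $\kappa$ is perfect if and only if the pairing
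\[
\Qco(X,\alpha)\otimes\Qco(Y,-\beta)\to\QCoh(S)
\]
which it defines is a duality. This condition is symmetric in $(X,\alpha)$ and $(Y,-\beta)$. It holds as soon as $\Phi_\kappa$ is an equivalence and $\Qco(Y,-\beta)$ is dualizable.

\subsection{Norm functors}

We adapt \cite[\S4.1]{HL}. An affine morphism $f$ is declared \emph{ambidextrous}, with norm $\Nm_f:f_\sharp\to f_*$ the identity. Suppose that the diagonal $\delta$ of $f$ is ambidextrous. Then we let $\Nm_f$ correspond under \eqref{eq:kernel} to
\[
\pr_1^*\cC\to\delta_*\cC\xrightarrow{\Nm_\delta^{-1}}\delta_\sharp\cC\to\pr_2^*\cC.
\]
This construction commutes with base change. We call $f$ ambidextrous if the norms of all its base changes are invertible.

\begin{lem}\label{lem:norm}
An admissible morphism $f:X\to S$ with ambidextrous diagonal is ambidextrous.
\end{lem}

\begin{proof}
We may assume $S$ affine. Let $u:T\to X$ with $T$ affine. Its graph $\gamma:T\to T\times_SX$ is a base change of $\delta$, and $\pr_2$ is affine. So $\Nm_\gamma$ gives an isomorphism $\theta:u_\sharp\cong u_*$.

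For $\cE\in\ShvCat(T)$, the functor $\Nm_f:(fu)_\sharp\cE\to f_*u_\sharp\cE$ corresponds under \eqref{eq:kernel} to
\[
\pr_1^*\cE\to\gamma_*\cE\xrightarrow{\Nm_\gamma^{-1}}\gamma_\sharp\cE\to\pr_2^*u_\sharp\cE.
\]
After composition with $\theta$, this becomes the composite of units $\pr_1^*\cE\to\gamma_*\cE\to\pr_2^*\pr_{2\sharp}\gamma_*\cE=\pr_2^*u_*\cE$. The latter corresponds to the identity $(fu)_\sharp\cE=(fu)_*\cE$. Thus $\Nm_f$ is invertible on $u_*\cE$.

Every $\cC$ is the limit of the objects $u_*u^*\cC$, and both $f_\sharp$ and $f_*$ preserve limits. The lemma follows.
\end{proof}

For $f$ affine, the case $u=\mathrm{id}$ of this computation shows that the two definitions of $\Nm_f$ agree. Hence the norm depends only on $f$.

\section{The Fourier equivalence}\label{sec:fourier}

\subsection{Statement}

Let $(M,N)$ be a pair. The pairing gives a line bundle on $|M|\times|N|$, that is, a kernel between trivial gerbes. We obtain a functor
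\[
\Phi:\Qco(|M|)\to\QCoh(|N|).
\]
Since the line bundle is multiplicative in the first variable, $\Phi$ is symmetric monoidal for convolution on the source and tensor product on the target.

We need a twisted version of $\Phi$. Write $\uM=|M[1]|$ and $\uN=|N[1]|$. The pairing gives a morphism $\omega:\uM\times\uN\to|\Gm[3]|$ which factors through the smash product. A \emph{twist} over an affine scheme $S$ consists of points $s\in\uM(S)$ and $t\in\uN(S)$, and a trivialization $\eta$ of $\omega(s,t)$.

Let $X_s$ and $Y_t$ be the fibres of $0\to\uM$ and $0\to\uN$ over $s$ and $t$. The morphism $\omega$ is compatibly trivialized on the terms of the diagram
\[
0\times\uN\leftarrow0\times0\rightarrow\uM\times0,
\]
whose fibre over $(s,t)$ is $X_s\leftarrow X_s\times_SY_t\to Y_t$. Comparing these trivializations with $\eta$, we get gerbes $\alpha$ on $X_s$ and $\beta$ on $Y_t$, and a kernel $\kappa$ between them. For the zero twist, $\Phi_\kappa$ is $\Phi$.

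We call the pair \emph{perfect} if the kernels of all its twists are perfect. By \S\ref{ss:kernels}, this property is stable under transposition.

\begin{thm}\label{thm:fourier}
Let $(M,N)$ be a Cartier pair over a commutative ring $R$.
\begin{enumerate}
\item The morphism $|M|\to\pt$ is ambidextrous, and the functors
\[
\QCoh(|M|)\xleftarrow{\ \Nm\ }\Qco(|M|)\xrightarrow{\ \Phi\ }\QCoh(|N|)
\]
are equivalences.
\item More generally, for every twist the morphism $X_s\to S$ is ambidextrous and $\kappa$ is perfect. In particular $\QCoh(X_s,\alpha)\cong\QCoh(Y_t,\beta)$.
\end{enumerate}
\end{thm}

The \emph{Fourier transform} is $\mathfrak F=\Phi\circ\Nm^{-1}$. It does not depend on the presentation of the pair as a successive extension.

Let $z_M:\pt\to\uM$ be the zero section. The morphisms $X_s\to S$ are its base changes, and its diagonal is $z_{M[-1]}$. We call $M$ \emph{admissible} if $z_M$ is. If $M$ is connective then every $s$ is locally trivial, so this just means that $|M|\to\pt$ is admissible.

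\subsection{Extensions}

\begin{prop}\label{prop:extension}
Let $(M,N)$ be an extension of perfect pairs as in \eqref{eq:triangles}, with $M'$ and $M''$ admissible. Then $(M,N)$ is perfect and $M$ is admissible.
\end{prop}

\begin{proof}
The morphism $z_M$ is the composite of $z_{M'}$ and of $\uM'\to\uM$, which is a base change of $z_{M''}$. So $M$ is admissible.

The given null-homotopy makes $\omega$ factor through the cofibre of $\uM'\wedge\uN''\to\uM\wedge\uN$. Hence $\omega$ is compatibly trivialized on the terms of the diagram
\begin{equation}\label{eq:zigzag}
0\times\uN\leftarrow0\times\uN''\rightarrow\uM'\times\uN''\leftarrow\uM'\times0\rightarrow\uM\times0,
\end{equation}
and on $0\times0$, which maps to all of them.

Fix a twist $(s,t,\eta)$ over $S$, and put $X=X_s$, $Y=Y_t$. Let $s''\in\uM''(S)$ and $t'\in\uN'(S)$ be the images of $s$ and $t$. The fibre of $\uM'\to\uM$ over $s$ is $X''=X_{s''}$, and the fibre of $\uN''\to\uN$ over $t$ is $Y'=Y_{t'}$. We have morphisms
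\[
X\xrightarrow{f}X''\xrightarrow{p}S,\qquad Y\xrightarrow{g}Y'\xrightarrow{q}S,
\]
and the fibre of \eqref{eq:zigzag} over $(s,t)$ is
\[
X\leftarrow X\times_SY'\rightarrow X''\times_SY'\leftarrow X''\times_SY\rightarrow Y.
\]
Comparison with $\eta$ gives a gerbe $\gamma$ on $X''\times_SY'$, an isomorphism $\kappa':\alpha\cong\gamma$ on $X\times_SY'$, and an isomorphism $\kappa'':\gamma\cong\beta$ on $X''\times_SY$. On $X\times_SY$ we have $\kappa=\kappa''\circ\kappa'$.

Fix $\cE\in\ShvCat(S)$, and let $\cA,\cG,\cB$ be its tensor products with $\cQ^\alpha,\cQ^\gamma,\cQ^\beta$. Applying \eqref{eq:kernel} over $X''$ and over $Y'$, we get from $\kappa'$ and $\kappa''$ functors
\[
\Phi':f_\sharp\cA\to\pr_{1*}\cG,\qquad\Phi'':\pr_{2\sharp}\cG\to g_*\cB.
\]
A point $T\to X''$ is a lift $s'\in\uM'(T)$ of $s$. As stacks over $\uM'\times\uN$, the first three terms of \eqref{eq:zigzag} and their trivializations are pulled back from the diagram $0\times\uN'\leftarrow0\times0\to\uM'\times0$ over $\uM'\times\uN'$. So over $T$ the kernel $\kappa'$ is that of the twist $(s',t',\eta)$ of $(M',N')$. By base change, $\Phi'$ is an equivalence. The same argument with the last three terms shows that $\Phi''$ is an equivalence.

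Finally, let $\mathrm{ex}:p_\sharp\pr_{1*}\cG\to q_*\pr_{2\sharp}\cG$ correspond under \eqref{eq:kernel} to $\pr_1^*\pr_{1*}\cG\to\cG\to\pr_2^*\pr_{2\sharp}\cG$. It is an equivalence when $Y'$ is replaced by an affine scheme $T$, because then $q_*=q_\sharp$ and $\pr_{1*}=\pr_{1\sharp}$. Both sides turn the colimit $Y'=\colim T$ into a limit; for the source this uses the admissibility of $p$. Hence $\mathrm{ex}$ is an equivalence. The composite
\[
p_\sharp f_\sharp\cA\xrightarrow{\Phi'}p_\sharp\pr_{1*}\cG\xrightarrow{\mathrm{ex}}q_*\pr_{2\sharp}\cG\xrightarrow{\Phi''}q_*g_*\cB
\]
corresponds under \eqref{eq:kernel} to $\kappa''\circ\kappa'$. So it is $\Phi^\cE_\kappa$, which is therefore an equivalence.
\end{proof}

\subsection{Delooping}

\begin{prop}\label{prop:deloop}
Let $(M,N)$ be a pair. Assume that $M$ is connective, that the zero section of $|N|$ is affine, and that $\Phi$ is an equivalence. Then for all $n\ge1$ the pair $(M[n],N[-n])$ is perfect and $M[n]$ is admissible.
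\end{prop}

\begin{proof}
It suffices to treat $n=1$, since $(M[1],N[-1])$ then satisfies the hypotheses. We work over an affine scheme $S$, and put $H=|M|$, $Y=|N|$ and $p:BH\to S$.

Let $\cC\in\ShvCat(BH)$. Its fibre $\cC_0$ at the base point is a $\Qco(H)$-module, hence a $\QCoh(Y)$-module through $\Phi$. Since $BH$ is the colimit of the bar construction of $H$, we have
\begin{equation}\label{eq:bar}
p_\sharp\cC\cong\QCoh(S)\otimes_{\Qco(H)}\cC_0\cong\QCoh(S)\otimes_{\QCoh(Y)}\cC_0\cong\Mod_{0_*\cO}(\cC_0).
\end{equation}
The last step uses that $0:S\to Y$ is affine. The right hand side commutes with limits in $\cC$, so $M[1]$ is admissible.

Consider a twist $(s,t,\eta)$ of $(M[1],N[-1])$; here $t\in Y(S)$. Working locally on $S$, we may assume that $s=0$ and that $\eta$ is the canonical trivialization. Then $X_s=BH$, the stack $Y_t=S\times_{0,Y,t}S$ is affine, and $\beta$ is trivial. The gerbe $\alpha$ is the delooping of the character $b(-,t):H\to B\Gm$. The kernel is the trivialization of this character given by the tautological path from $t$ to $0$ over $Y_t$.

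For $\cC=\cQ^\alpha$, the module $\cC_0$ is $\QCoh(S)$ with $\QCoh(Y)$ acting through $t^*$. So \eqref{eq:bar} reads
\[
\Qco(BH,\alpha)\cong\Mod_{t^*0_*\cO}(\QCoh(S))=\QCoh(Y_t).
\]
This equivalence is induced by the inverse image $\cC_0=\QCoh(S)\to\QCoh(Y_t)$, made $H$-invariant by the tautological path. The same description applies to $\Phi_\kappa$, so $\Phi_\kappa$ is an equivalence. As $Y_t$ is affine, $\Qco(Y_t)$ is dualizable. Hence $\kappa$ is perfect.
\end{proof}

\subsection{Elementary pairs}

\begin{lem}\label{lem:descendable}
Let $p:X\to S$ with $S$ affine, and let $u:U\to X$ be an affine epimorphism of stacks with $U$ affine. Assume that $\cO_X$ lies in the thick tensor ideal generated by $u_*\cO_U$. Then direct images induce an isomorphism $p_\sharp\cong p_*$, and $p$ is admissible.
\end{lem}

\begin{proof}
Let $\cC\in\ShvCat(X)$, and put $\cE=p_*\cC$ and $\cA=u_*\cO_U$. The value of $\cC$ on the $n$-th term of the \v{C}ech nerve of $u$ is $\Mod_{\cA^{\otimes(n+1)}}(\cE)$. The category $p_\sharp\cC$ is the colimit of these categories along the forgetful functors.

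The resulting $\QCoh(X)$-linear functor $p_\sharp\cC\to\cE$ becomes an equivalence after tensoring with $\Mod_\cA$, since the simplicial object then splits. The hypothesis says that $\cA$ is descendable. So every $\QCoh(X)$-module is the totalization of its categories of $\cA^{\otimes(n+1)}$-modules (see \cite[Proposition~3.22 and Corollary~3.42]{Ma} and their proofs). Tensoring with $\Mod_\cA$ therefore detects equivalences. Finally, the hypotheses are stable under base change.
\end{proof}

The first assertion of the next lemma is essentially known; see \cite{La,AM}.

\begin{lem}\label{lem:indfinite}
Let $\Gamma$ be elementary ind-finite and $G=\Gamma^D$.
\begin{enumerate}
\item The functor $\Phi:\Qco(\Gamma)\to\QCoh(BG)$ is an equivalence, and $\Gamma$ is admissible.
\item If $\Gamma$ is a lattice or a formal Lie group, then $G[1]$ is admissible and $(\Gamma,G[1])$ is perfect.
\end{enumerate}
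\end{lem}

\begin{proof}
All assertions are local. So we may assume that the underlying ind-scheme of $\Gamma$ is finite, or $\Z^r$, or the completion of $\A^r$.

We claim that $\Qco(\Gamma)$ is, respectively, the category of $\cO(\Gamma)$-modules, of $\Z^r$-graded $R$-modules, or of $R[x_1,\dots,x_r]$-modules whose cohomology is $(x_1,\dots,x_r)$-power torsion. Only the last case needs an argument, and by multiplicativity we may take $r=1$. Put $P=R[x]$ and $P_n=P/x^n$. An object of $\colim\Mod_{P_n}$ is a system $(V_n)$ with $V_n=\Hom_{P_{n+1}}(P_n,V_{n+1})$. The functor $(V_n)\mapsto\colim V_n$ to torsion modules has the right adjoint $V\mapsto(\Hom_P(P_n,V))$. The counit is invertible by the formula for local cohomology. The unit is
\[
V_m\to\colim_n\Hom_{P_n}(P_n\otimes_PP_m,V_n).
\]
It is invertible because, for $n\ge m$, the fibre of $P_n\otimes_PP_m\to P_m$ is $P_m[1]$, and the transition maps act on these fibres by $x$. This proves the claim. In each case $\Qco(\Gamma)$ is compactly generated, hence dualizable.

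(i) Let $e:\pt\to BG$ and $\pi:\Gamma\to\pt$. The functor $e^*$ is comonadic, with comonad $\cO(G)\otimes-$, and $e^*\Phi$ is the forgetful functor $\pi_*$. The latter has a right adjoint $\pi^!$, and
\[
\pi_*\pi^!V=\colim\cO(\Gamma_n)^\vee\otimes V=\cO(G)\otimes V.
\]
So $\Phi$ induces an isomorphism of comonads. By the Barr--Beck--Lurie theorem \cite[\S4.7.3]{Lu}, it remains to see that the conservative functor $\pi_*$ preserves $\pi_*$-split totalizations.

If $V^\bullet$ is $\pi_*$-split, each cosimplicial group $H^j(V^\bullet)$ is acyclic in positive degrees. The $j$-th cohomology of the totalization is then the equalizer of $H^j(V^0)\rightrightarrows H^j(V^1)$. This description is compatible with gradings and preserves the torsion condition, as required.

Admissibility is clear if $\Gamma$ is finite. For a lattice it holds because coproducts of presentable categories are also products. In the formal case let $i:\Gamma\to\A^r$, over any affine base. As $i$ is a monomorphism, $i^*i_\sharp=\mathrm{id}$. The functor $i_\sharp i^*$ is the tensor product with the dualizable category of torsion modules, so it preserves limits. Hence
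\[
i_\sharp\lim\cC_j=i_\sharp i^*\lim i_\sharp\cC_j=\lim i_\sharp\cC_j,
\]
and $\Gamma$ is admissible.

(ii) Under $\Phi$, the objects $\cO_{BG}$ and $e_*\cO$ correspond to the skyscraper at $0$ and to $\pi^!R$. For a lattice the former is a direct summand of the latter. For a formal Lie group it is the Koszul complex of $x_1,\dots,x_r$ acting on the latter. So Lemma~\ref{lem:descendable} applies to $e$. It shows that $G[1]$ is admissible, and that $\Qco(BG)\cong\QCoh(BG)\cong\Qco(\Gamma)$ is dualizable. The kernel of the zero twist is therefore perfect. Both members of the pair are connective, so every twist is locally zero.
\end{proof}

\begin{prop}\label{prop:elementary}
If $(M,N)$ is a shift of an elementary pair, then it is perfect and both $M$ and $N$ are admissible.
\end{prop}

\begin{proof}
Each of the groups $H=A,\Gamma,\Gamma^D$ has an affine zero section. So $z_{H[-n]}$ is affine, hence admissible, for $n\ge1$. The affine group $\Gamma^D$ is also admissible.

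\emph{First case: abelian schemes.} Lemma~\ref{lem:descendable} applies to a finite affine open cover of $A$. So $A$ is admissible, and $\Qco(A)=\QCoh(A)$ is dualizable; the same holds for $A^\vee$. The functor $\Phi$ is Mukai's equivalence \cite[Theorem~1.1]{Mu}. As all twists are locally zero, $(A,A^\vee)$ is perfect. Now apply Proposition~\ref{prop:deloop} to this pair and to its transpose.

\emph{Second case: ind-finite groups.} Put $G=\Gamma^D$. By Lemma~\ref{lem:indfinite}(i) and Proposition~\ref{prop:deloop}, the pair $(\Gamma[n],G[1-n])$ is perfect for $n\ge1$, and $\Gamma[n]$ is admissible for $n\geq 0$. If $\Gamma$ is finite, we obtain the remaining statements by exchanging $\Gamma$ and $G$. Otherwise Lemma~\ref{lem:indfinite}(ii) treats $n=0$, and Proposition~\ref{prop:deloop} applied to $(G[1],\Gamma)$ treats $n<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fourier}}

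Every Cartier pair is a successive extension of shifts of elementary pairs and of their transposes. By Propositions~\ref{prop:extension} and~\ref{prop:elementary}, it is perfect, and all the morphisms $z_{M[n]}$ are admissible.

For $n\ll0$ the morphism $z_{M[n]}$ is affine. Indeed, this holds for the elementary groups, and it passes to extensions by the first paragraph of the proof of Proposition~\ref{prop:extension}. The diagonal of $z_{M[n]}$ is $z_{M[n-1]}$. So Lemma~\ref{lem:norm} shows, by induction on $n$, that every $z_{M[n]}$ is ambidextrous. This proves (ii), and (i) is the case of the zero twist.\qed

\subsection{Compatibility with morphisms and base change}

A morphism of pairs consists of maps $f:M\to M_1$ and $g:N_1\to N$, and a homotopy between the two resulting pairings on $M\otimes N_1$. For Cartier pairs, let $f_!:\QCoh(|M|)\to\QCoh(|M_1|)$ be the functor $\Qco(f)$, transported by the norms.

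\begin{prop}
We have $\mathfrak F_1\circ f_!\cong g^*\circ\mathfrak F$. Moreover $\mathfrak F$ commutes with arbitrary base change.
\end{prop}

\begin{proof}
Under \eqref{eq:kernel}, the functors $\Phi_1\circ\Qco(f)$ and $g^*\circ\Phi$ correspond to the same line bundle on $|M|\times|N_1|$. Both $\Phi$ and $\Nm$ commute with base change by construction.
\end{proof}

\section{Application to geometric class field theory}

From now on $R=\C$, and $X$ is a connected smooth projective variety of dimension $d$, with a base point $x_0$. We let $A$ be its Albanese variety and put $\sA=\Z\times A$.

\subsection{Reminder on $\cD$-modules}

For a scheme $S$ of finite type put $\Dm(S)=\QCoh(S_{\mathrm{dR}})$. For $S$ smooth this is the derived category of left $\cD$-modules, and $f^*$ denotes the inverse image of the underlying $\cO$-modules. A complex on $S$ is \emph{lisse} if its cohomology sheaves are unions of $\cO$-coherent $\cD$-submodules. This condition is \'etale local, and such sheaves are $\cO$-flat.

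A \emph{test variety} is a connected smooth variety. For a presheaf of spaces $Y$ on test varieties, put $\Dm(Y)=\lim_{S\to Y}\Dm(S)$. An object of $\Dm(Y)$ is called lisse, holonomic, or concentrated in degrees $\le n$, if all its inverse images to test varieties are.

The letter $L$ denotes an algebraic closure of a finitely generated extension of $\C$, and \emph{geometric points} are points over such fields. Each $L$ is isomorphic to $\C$ as a field, so our results also apply to $X_L$. We use the following facts.

\begin{itemize}
\item[(D1)] The functor $\Dm$ satisfies $h$-descent \cite[\S3.2]{GR}. By resolution of singularities and hypercompleteness of the cdh topology \cite{Vo}, $\cD$-modules on a singular scheme can therefore be computed on test varieties. Likewise, a monomorphism of presheaves which is $h$-locally surjective induces an equivalence on $\Dm$.
\item[(D2)] For $f$ proper, $f^*$ has a left adjoint $f_!$, which satisfies base change and the projection formula. For a closed immersion $f_!$ is fully faithful.
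\item[(D3)] A quasi-coherent complex on a variety vanishes if its geometric fibres vanish \cite{Ne}. Hence the same holds for $\cD$-modules, and for bounded above complexes on derived Artin stacks almost of finite type.
\end{itemize}

If $Y$ is a colimit of proper schemes, then by (D2) the functor $V\mapsto V\otimes\cO_Y$ has a left adjoint $H_*(Y,-)$. It is the colimit of the functors $f_!$ attached to these schemes. It preserves the property of lying in degrees $\le n$, since such an object admits no nonzero map to $V\otimes\cO_Y$ with $V$ in degrees $>n$. All this holds with parameters in an affine derived scheme, compatibly with base change.

\subsection{The stack of zero-cycles}

Let $\sZ$ be the presheaf sending $S$ to the free abelian group on $X(S)$. Then
\begin{equation}\label{eq:colim}
\sZ=\colim_{(I,\lambda)}X^I,
\end{equation}
where $I$ is a finite set and $\lambda\in\Z^I$; a map $I\to J$ sending $\lambda$ to $\mu$ gives the transition map $X^J\to X^I$. Let $\alb:\sZ\to\sA$ be the homomorphism $x\mapsto(1,[x-x_0])$, and let $i:\sK\to\sZ$ be its kernel. Thus $\sK$ is a colimit of closed subschemes of the $X^I$.

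Let $\sZ_\tr(S)$ be the group of finite correspondences from $S$ to $X$. Every such correspondence becomes a combination of graphs on an alteration of $S$. Hence $\Dm(\sZ_\tr)=\Dm(\sZ)$ by (D1).

\begin{defin}
The stack $\bCH(X)$ is the geometric realization of the simplicial presheaf $\sZ_n(S)=\sZ_\tr(S\times\Delta^n)$, where $\Delta^n\cong\A^n$ is the algebraic simplex.
\end{defin}

This is the Suslin complex of $X$ \cite{MVW}; sheafifying it would not change $\Dm$. The group of components of $\bCH(X)(\C)$ is $\CH_0(X)$. For a curve, the sheafification of $\bCH(X)$ is the Picard stack.

\begin{lem}\label{lem:suslin}
The functor $\Dm(\bCH(X))\to\Dm(\sZ)$ is fully faithful. Its image consists of the $\cF$ such that, for every $h:S\times\A^1\to\sZ_\tr$, the object $h^*\cF$ is pulled back from $S$.
\end{lem}

\begin{proof}
Let $\Dm'$ be the subcategory of these $\cF$, and let $v_j:\sZ_n\to\sZ_0$ be the evaluation at the $j$-th vertex. Contracting $\Delta^n$ to this vertex shows that $v_j$ is an $\A^1$-homotopy equivalence over $\sZ_0$. So $v_j^*$ is fully faithful.

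For $\cF\in\Dm'$ the objects $v_j^*\cF$ are all isomorphic. Hence the categories $v_0^*\Dm'$ form a cosimplicial full subcategory of $\Dm(\sZ_\bullet)$, whose structure functors are equivalences. Its totalization is $\Dm'$.

Conversely, let $\cF$ come from $\Dm(\bCH(X))$. Its inverse images under homotopic maps are isomorphic, and $h(s,t)$ is homotopic to $h(s,0)$. So $\cF\in\Dm'$, and the totalization of $\Dm(\sZ_\bullet)$ is that of the subcategory above.
\end{proof}

Let $\Pi$ be the colimit-preserving functor from presheaves to spaces which sends $S$ to $S(\C)$. It preserves finite products. By \cite{DI} it inverts monomorphisms which are \'etale locally surjective. Let $\Theta$ be the torsion subgroup of $H_1(X,\Z)$.

\begin{lem}\label{lem:topology}
We have $\pi_j\Pi(\sZ)=H_j(X,\Z)$ for all $j$. The space $\Pi(\sK)$ is connected, and its fundamental group maps isomorphically onto $\Theta$.
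\end{lem}

\begin{proof}
The functor sending a space to its connective complex of chains preserves sifted colimits. So it is left Kan extended from finite sets, and \eqref{eq:colim} gives the first claim.

For large $n$ the sum map $X^n\to A$ is smooth and surjective over a dense open set. By translation, $\sZ\to\sA$ is \'etale locally surjective. Hence $\Pi(\sA)$ is the quotient of $\Pi(\sZ)$ by $\Pi(\sK)$. Now use the long exact sequence of homotopy groups, with $\pi_2(A)=0$ and $\pi_1(A)=H_1(X,\Z)/\Theta$.
\end{proof}

\subsection{Statement}

Let $\Loc=\Map(X_{\mathrm{dR}},B\Gm)$. It is a derived Artin stack with tangent complex $R\Gamma_{\mathrm{dR}}(X)[1]$ \cite[\S2.2.6]{TV}. The universal line bundle $\cE$ on $X_{\mathrm{dR}}\times\Loc$ extends to a multiplicative line bundle $\cP$ on $\sZ_{\mathrm{dR}}\times\Loc$. On the term $(I,\lambda)$ of \eqref{eq:colim}, it is the external product of the $\cE^{\otimes\lambda_j}$. We define
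\[
\LL:\QCoh(\Loc)\to\Dm(\sZ),\qquad\LL(\cG)=\pr_{1*}(\cP\otimes\pr_2^*\cG).
\]
Multiplicativity gives the Hecke property: the inverse image of $\LL(\cG)$ under the addition map $X\times\sZ\to\sZ$ is $(\mathrm{id}\otimes\LL)(\cE\otimes\cG)$. For $\sigma\in\Loc(\C)$, the object $\LL(\sigma_*\cO)=\cP_\sigma$ is the Hecke eigensheaf attached to $\sigma$.

We call $\cF\in\Dm(\sZ)$ \emph{lisse along the Albanese fibres} if, for every $L$, the restriction of $\cF_L$ to each fibre of $\alb:\sZ_L\to\sA_L$ over an $L$-point is lisse. The \emph{Albanese kernel} is $T(X)=\ker(\CH_0(X)\to\sA(\C))$.

\begin{thm}\label{thm:cft}
Let $X$ be a connected smooth projective complex variety.
\begin{enumerate}
\item The functor $\LL$ is fully faithful and takes values in $\Dm(\bCH(X))$.
\item Its essential image consists of the objects which are lisse along the Albanese fibres.
\item Every holonomic object of $\Dm(\bCH(X))$ belongs to this image.
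\item The functor $\LL:\QCoh(\Loc)\to\Dm(\bCH(X))$ is an equivalence if and only if $T(X)=0$.
\end{enumerate}
\end{thm}

\begin{remark}
The condition $T(X)=0$ holds for curves and for rationally connected varieties. It fails for surfaces with $p_g>0$ \cite{Mum}. For surfaces with $p_g=0$ it is Bloch's conjecture, a proof of which is announced in \cite{OAI}; we do not use that result.
\end{remark}

\subsection{The Albanese complex}

Let $\widehat A$ be the formal group of $A$, and let $A^\natural$ be the universal vector extension of $A^\vee$, which classifies flat line bundles on $A$. Put
\begin{align*}
M&=\Z\oplus[\widehat A\to A]\oplus\Theta[1]\oplus\bigoplus_{j\ge2}H_j(X,\C)\otimes_\C\Ga[j],\\
N&=\Gm[1]\oplus A^\natural\oplus\Theta^D\oplus\bigoplus_{j\ge2}H^j(X,\C)\otimes_\C\hGa[1-j].
\end{align*}
This is a Cartier pair, the last summands being paired through the exponential.

Choose a retraction $H_1(X,\Z)\to\Theta$; it defines a $\Theta$-torsor on $X$. The map $\alb$, this torsor, and the tautological classes in $H^j_{\mathrm{dR}}(X)\otimes H_j(X,\C)$ define a morphism $X_{\mathrm{dR}}\to|M|$. It extends to a homomorphism $a:\sZ_{\mathrm{dR}}\to|M|$, the \emph{Abel--Jacobi map}.

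\begin{lem}\label{lem:loc}
Pairing with $X_{\mathrm{dR}}\to|M|$ defines an isomorphism $|N|\cong\Loc$.
\end{lem}

\begin{proof}
This is a homomorphism of derived Artin stacks, locally almost of finite type. By construction it is an isomorphism on tangent complexes at $0$, so it is \'etale. It is an equivalence on groupoids of $\C$-points, because $H_1(X,\Z)=H_1(A,\Z)\oplus\Theta$.
\end{proof}

In particular $\Loc$ is the product of $B\Gm\times A^\natural$ and of an affine derived scheme. Its diagonal is affine. The functor $\Gamma(\Loc,-)$ preserves colimits and has finite cohomological dimension.

The bundle $\cP$ is the inverse image of the Poincar\'e bundle on $|M|\times|N|$. Since the norm of $|N|$ is given by direct images, we have
\begin{equation}\label{eq:factor}
\LL\cong a^*\circ\mathfrak F,
\end{equation}
where $\mathfrak F:\QCoh(|N|)\to\QCoh(|M|)$ is the Fourier transform. So Theorems~\ref{thm:fourier} and~\ref{thm:cft} together show that $a^*$ is fully faithful, and describe its image.

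\begin{lem}\label{lem:image}
\begin{enumerate}
\item For $z\in\sZ(L)$ with $\alb(z)\neq0$ we have $\Gamma(\Loc_L,\cP_z^{-1})=0$.
\item Every object $\LL(\cG)$ is lisse along the Albanese fibres.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\deg z\ne0$, then $\cP_z$ has nonzero weight on $B\Gm$. Otherwise its factor on $A^\natural$ is pulled back from a nontrivial, algebraically trivial line bundle on $A^\vee$, and such a bundle has no cohomology. We conclude because the direct image of $\cO_{A^\natural}$ on $A^\vee$ is a union of successive extensions of $\cO$.

(ii) Let $S$ be a test variety mapping to a fibre of $\alb$. Then $S_{\mathrm{dR}}\to|M|$ factors through a copy of
\[
\mathfrak B=B\Theta\times\prod_{j\ge2}B^j(H_j(X,\C)\otimes_\C\Ga).
\]
Every map from a scheme to $\mathfrak B$ factors locally through the base point. So $\QCoh(\mathfrak B)$ has a t-structure for which the inverse image to $S$ is t-exact, and its heart consists of flat sheaves. Flat sheaves depend only on the $1$-truncation $B\Theta$ of $\mathfrak B$. By \eqref{eq:factor}, the cohomology sheaves of $\LL(\cG)|_S$ are therefore direct sums of rank one connections of finite order.
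\end{proof}

\subsection{Proof of Theorem~\ref{thm:cft}\textup{(i)}}

The functor $\LL$ has the left adjoint
\[
\Psi(\cF)=H_*(\sZ,\cP^{-1}\otimes\pr_1^*\cF).
\]
The composite $\Psi\LL$ is the integral transform with kernel $\mathcal K=H_*(\sZ,\cP_1^{-1}\otimes\cP_2)$ on $\Loc\times\Loc$. The counit comes from the morphism $\mathcal K\to\Delta_*\cO$ defined by the trivialization of $\cP_1^{-1}\otimes\cP_2$ along the diagonal $\Delta$. Both objects are connective. By (D3) it suffices to compare their fibres at a geometric point $(\sigma_1,\sigma_2)$, and we may assume $L=\C$.

\emph{First case: $\sigma=\sigma_1^{-1}\otimes\sigma_2$ is nontrivial.} The fibre of $\Delta_*\cO$ is zero, and that of $\mathcal K$ is $V=H_*(\sZ,\cP_\sigma)$. The automorphism $(x,z)\mapsto(x,z+x)$ of $X\times\sZ$ gives an isomorphism $V\otimes\cO_X\cong V\otimes\sigma$ in $\Dm(X)$. This forces $V=0$.

\emph{Second case: $\sigma_1=\sigma_2$.} The morphism is
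\begin{equation}\label{eq:doldthom}
H_*(\sZ,\cO)\to\cO\bigl(\Map(X_{\mathrm{dR}},\Gm)\bigr),
\end{equation}
given by the function $(\sum\lambda_jx_j,g)\mapsto\prod g(x_j)^{\lambda_j}$. It is multiplicative for the Pontryagin product. Write $g=t\exp(\xi)$ with $t=g(x_0)$. This identifies the target with $\C[t^{\pm1}]\otimes\Sym(\widetilde H_*(X,\C))$, where $\Sym$ is taken in the graded sense.

The cycles of degree $m$ map to $t^m\Sym(\widetilde H_*(X,\C))$, so it suffices to treat $m=0$. The image of a class $c\in\widetilde H_*(X,\C)$ under $x\mapsto x-x_0$ is sent to $\langle c,\exp\xi\rangle$, which equals $c$ modulo decomposable elements. So \eqref{eq:doldthom} is surjective on homology. By Lemma~\ref{lem:topology} and the Cartan--Serre theorem on the rational homology of $H$-spaces, for $m=0$ both sides have the same finite dimension in each degree. Hence \eqref{eq:doldthom} is an isomorphism, and $\LL$ is fully faithful.

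Now let $h:S\times\A^1\to\sZ_\tr$. By Lemma~\ref{lem:suslin}, it remains to show that $h^*\cP$ is pulled back from $S_{\mathrm{dR}}\times\Loc$. This means that the counit for de Rham cohomology along $\A^1$ is invertible on $h^*\cP$. By base change and (D3), we may check this over a geometric point of $S\times\Loc$. There we obtain a rank one connection on $\A^1_L$. As $X$ is proper, a finite correspondence from $\A^1_L$ to $X_L$ extends to $\mathbb P^1_L$. So the connection extends to $\mathbb P^1_L$, and is trivial.\qed

\subsection{Proof of Theorem~\ref{thm:cft}\textup{(ii)}}

One inclusion is Lemma~\ref{lem:image}(ii). For the other we need the following lemma.

\begin{lem}\label{lem:heart}
A lisse object of $\Dm(\sK)$ concentrated in degree $0$ is a direct sum of objects $i^*\cP_\sigma$ with $\sigma\in\Loc(\C)$.
\end{lem}

\begin{proof}
A map from a test variety $S$ to $\sK$ factors through a projective scheme mapping to $\sK$. So it extends to a smooth compactification of $S$. The inverse image of our object to $S$ is therefore a union of connections with regular singularities.

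The Riemann--Hilbert correspondence on each $S$ then embeds the category of such objects fully faithfully into that of local systems of vector spaces on $\Pi(\sK)$. By Lemma~\ref{lem:topology}, these local systems are the representations of $\Theta$, so they are direct sums of characters. Each character of $\Theta$ extends to a character $\sigma$ of $H_1(X,\Z)$, and is then the monodromy of $i^*\cP_\sigma$.
\end{proof}

Let $\cF$ be lisse along the Albanese fibres. We show that the unit $\cF\to\LL\Psi\cF$ is invertible at every geometric point $z$. We may assume $L=\C$. Translation by $z$ preserves the hypothesis and the image of $\LL$, so we may also assume $z=0$.

For any $\cF'\in\Dm(\sZ)$, let $c(\cF')$ be the fibre at $0$ of the cone of the unit. Since $\cP_0$ is trivial,
\[
c(\cF')=\mathrm{Cone}\bigl(\cF'_0\to H_*(\sZ,\cF'\otimes e)\bigr),\qquad e=\pr_{1*}\cP^{-1}.
\]
The object $e$ is bounded above. By Lemma~\ref{lem:image}(i), its geometric fibres vanish outside $\sK$. By (D3), $c$ therefore kills the cone of $i_!i^*\cF'\to\cF'$. Thus $c(\cF')=c_\sK(i^*\cF')$, where
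\[
c_\sK(\cG)=c(i_!\cG)=\mathrm{Cone}\bigl(\cG_0\to H_*(\sK,\cG\otimes i^*e)\bigr).
\]
The functor $c_\sK$ preserves colimits. Moreover there is an $m$ such that it sends objects in degrees $\le n$ to complexes in degrees $\le n+m$.

It remains to show that $c_\sK(\cG)=0$ for every lisse $\cG$. The cohomology sheaves of a lisse complex are flat, so its truncations commute with inverse images between test varieties. Hence the truncations of $\cG$ are defined, and are lisse objects of $\Dm(\sK)$.

By part (i) we have $c_\sK(i^*\cP_\sigma)=c(\cP_\sigma)=0$. With Lemma~\ref{lem:heart}, this settles the case where $\cG$ is bounded. If $\cG$ is bounded above, then $c_\sK(\cG)=c_\sK(\tau^{\le n}\cG)$ lies in degrees $\le n+m$ for every $n$, so it vanishes. In general $\cG=\colim\tau^{\le n}\cG$.\qed

\subsection{Proof of Theorem~\ref{thm:cft}\textup{(iii)} and \textup{(iv)}}

Let $\cH$ be the Nisnevich sheaf associated with $S\mapsto\pi_0\bCH(X)(S)$. We use three known results.

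\begin{itemize}
\item[(C1)] The sheaf $\cH$ is homotopy invariant with transfers, and $\cH(S)=\CH_0(X_{\C(S)})$. The natural maps $\CH^d(S\times X)\to\cH(S)$ commute with inverse images. See \cite[Theorem~2.1.2 and its proof]{KS}.
\item[(C2)] The group $T(X)$ is torsion-free \cite{Roj}.
\item[(C3)] Over $\C$, the \'etale sheaf associated with a torsion homotopy invariant presheaf with transfers is constant \cite[Theorem~7.20]{MVW}.
\end{itemize}

Let $\cF\in\Dm(\bCH(X))$. A section $\xi\in\cH(S)$ is locally represented by a correspondence, which is locally unique up to homotopy. So $\xi^*\cF$ is defined locally on $S$, up to local isomorphism. In particular there is a largest open subset $U(\xi)\subset S$ on which it is lisse.

\begin{proof}[Proof of \textup{(iii)}]
Let $\cF$ be holonomic. By spreading out, $\cF_L$ is a holonomic object of $\Dm(\bCH(X_L))$. By (ii) and translation, it therefore suffices to show that $z^*\cF$ is lisse for every $z:S\to\sK$. We may assume $S$ proper.

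\emph{First case: $S$ is a curve.} Write $z=\sum_{j\in I}\lambda_jx_j$ with $x_j:S\to X$. Let $C=I\times S$, mapping to $X$ by the $x_j$. Let $J$ be the neutral component of the kernel of $\mathrm{Pic}(C)\to\sA$; it is an abelian variety. The family of divisors $s\mapsto\sum\lambda_j(j,s)$ defines a map $\varphi$ from $S$ to a coset $J'$ of $J$ in this kernel.

The direct image of a Poincar\'e divisor class on $J'\times C$ defines a section $\xi\in\cH(J')$. By (C1), $\varphi^*\xi$ is the class of $z$. Since $\cF$ is holonomic, $U(\xi)$ is nonempty.

Translation by $y\in J(\C)$ changes $\xi$ by the image of $y$ in $T(X)$. By (C2), this image is zero if $y$ is torsion. So the proper closed subset $J'\smallsetminus U(\xi)$ is stable under the torsion subgroup of $J$. That subgroup is Zariski dense, so the subset is empty. Hence $z^*\cF$ is lisse.

\emph{General case.} By the first case, the inverse image of $z^*\cF$ to any smooth curve is lisse. A holonomic complex which is regular on all curves is regular \cite[Theorem~6.1.6]{HTT}. So $z^*\cF$ is regular holonomic, and its solution complex commutes with inverse images. The cohomology sheaves of this complex are constructible, and become locally constant on every smooth curve mapping to $S$. Such sheaves are locally constant, since their specialization maps can be computed along branches of algebraic curves. By the Riemann--Hilbert correspondence, $z^*\cF$ is lisse.
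\end{proof}

\begin{proof}[Proof of \textup{(iv)}]
Assume $T(X)=0$. The variety $X$ is defined over a countable algebraically closed subfield of $\C$, and every $L$ is isomorphic to $\C$ over this subfield. So $T(X_L)=0$ for all $L$. As above, it suffices to show that $z^*\cF$ is lisse for $\cF\in\Dm(\bCH(X))$ and $z:S\to\sK$.

The class of $z$ in $\cH(S)=\CH_0(X_{\C(S)})$ vanishes over the algebraic closure of $\C(S)$. So it is killed by some integer $n>0$. By (C3) applied to the $n$-torsion of $\cH$, this class vanishes \'etale locally on $S$. Thus $z^*\cF$ is \'etale locally isomorphic to $\cF_0\otimes\cO_S$, and it is lisse.

For the converse, let $z\in\sZ_\tr(S)$. Let $W_z$ be the set of points of the scheme $S$ where the geometric fibre of $z$ is rationally equivalent to $0$. This set is stable under specialization, and its formation commutes with inverse images. The local cohomology complexes $R\Gamma_{W_z}(\cO_S)$, with their maps to $\cO_S$, are characterized by their fibres. So they form an object $\cF\in\Dm(\sZ_\tr)$.

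For a family $h$ over $S\times\A^1$, the set $W_h$ is pulled back from $S$. Hence $\cF\in\Dm(\bCH(X))$ by Lemma~\ref{lem:suslin}. If $z\in\sK(\C)$ represents a nonzero element of $T(X)$, then $\cF_z=0$ while $\cF_0=\C$. On the other hand $a(z)\cong a(0)$ in $|M|(\C)$. By \eqref{eq:factor}, every object in the image of $\LL$ has isomorphic fibres at $z$ and at $0$. So $\cF$ is not in this image.
\end{proof}

\begin{thebibliography}{BCSY}

\bibitem[Ar]{Ar} D.~Arinkin, appendix to R.~Donagi and T.~Pantev, \emph{Torus fibrations, gerbes, and duality}, Mem. Amer. Math. Soc. \textbf{193} (2008).

\bibitem[AM]{AM} D.~Arinkin and J.~Mundinger, \emph{Cartier duality via Mittag-Leffler modules}, arXiv:2512.13856.

\bibitem[BCSY]{BCSY} T.~Barthel, S.~Carmeli, T.~Schlank and L.~Yanovski, \emph{The chromatic Fourier transform}, Forum Math. Pi \textbf{12} (2024), e8.

\bibitem[CH]{CH} J.~Campbell and A.~Hayash, \emph{Geometric class field theory and Cartier duality}, arXiv:1710.02892.

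\bibitem[CZ]{CZ} T.-H.~Chen and X.~Zhu, \emph{Geometric Langlands in prime characteristic}, Compos. Math. \textbf{153} (2017).

\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem[DN]{DN} A.~Dhillon and B.~Nasserden, \emph{Finite extensions of abelian schemes and duality for commutative group stacks}, arXiv:2609.02826.

\bibitem[DI]{DI} D.~Dugger and D.~Isaksen, \emph{Topological hypercovers and $\A^1$-realizations}, Math. Z. \textbf{246} (2004).

\bibitem[Ga1]{Ga1} D.~Gaitsgory, \emph{Sheaves of categories and the notion of $1$-affineness}, Contemp. Math. \textbf{643} (2015).

\bibitem[Ga2]{Ga2} D.~Gaitsgory, \emph{Outline of the proof of the geometric Langlands conjecture for $GL(2)$}, Ast\'erisque \textbf{370} (2015).

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{Crystals and D-modules}, Pure Appl. Math. Q. \textbf{10} (2014).

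\bibitem[HL]{HL} M.~Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{D-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[KS]{KS} B.~Kahn and R.~Sujatha, \emph{Birational motives, II: triangulated birational motives}, arXiv:1506.08385.

\bibitem[La]{La} G.~Laumon, \emph{Transformation de Fourier g\'en\'eralis\'ee}, arXiv:alg-geom/9603004.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Ma]{Ma} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016).

\bibitem[MVW]{MVW} C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic cohomology}, Amer. Math. Soc., 2006.

\bibitem[MR]{MR} I.~Mirkovi\'c and S.~Riche, \emph{Linear Koszul duality II: coherent sheaves on perfect sheaves}, J. London Math. Soc. \textbf{93} (2016).

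\bibitem[Mu]{Mu} S.~Mukai, \emph{Fourier functor and its application to the moduli of bundles on an abelian variety}, Adv. Stud. Pure Math. \textbf{10} (1987).

\bibitem[Mum]{Mum} D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1969).

\bibitem[Ne]{Ne} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992).

\bibitem[OAI]{OAI} OpenAI, \emph{Bloch's conjecture for surfaces with $p_g=0$}, preprint, 2026, github.com/openai/math.

\bibitem[Po]{Po} A.~Polishchuk, \emph{Kernel algebras and generalized Fourier--Mukai transforms}, J. Noncommut. Geom. \textbf{5} (2011).

\bibitem[RC]{RC} J.~E.~Rodr\'iguez Camargo, \emph{Cartier duality for gerbes of vector bundles}, arXiv:2512.24967.

\bibitem[Roj]{Roj} A.~Rojtman, \emph{The torsion of the group of $0$-cycles modulo rational equivalence}, Ann. of Math. \textbf{111} (1980).

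\bibitem[Rot]{Rot} M.~Rothstein, \emph{Sheaves with connection on abelian varieties}, Duke Math. J. \textbf{84} (1996).

\bibitem[TV]{TV} B.~To\"en and G.~Vezzosi, \emph{Homotopical algebraic geometry II}, Mem. Amer. Math. Soc. \textbf{193} (2008).

\bibitem[Vo]{Vo} V.~Voevodsky, \emph{Unstable motivic homotopy categories in Nisnevich and cdh-topologies}, J. Pure Appl. Algebra \textbf{214} (2010).

\end{thebibliography}

\end{document}
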